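\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\subtitle}[1]{\vspace{5mm}\par\noindent{\bf\large #1}\par\nopagebreak\smallskip}
\newcommand{\eps}{\varepsilon}

\title{Convex decomposition of four-manifolds by an exchange of two discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Akbulut and Matveyev that a splitting of a closed oriented four-manifold into two 2-handlebodies can be replaced by a splitting into two Stein domains of the same homotopy types. Each side gives a single disc to the other. The only move used is winding one strand around another, and no handle diagrams are needed.
\end{abstract}

\maketitle

\subtitle{1. Introduction}

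A {\em PC manifold}, or Stein domain, is a compact complex surface with a strictly plurisubharmonic Morse function that attains its maximum exactly on the boundary. The complex tangencies form a positive contact structure on the boundary. We say that an oriented smooth four-manifold is PC if it has such a structure inducing its orientation. A {\em $k$-handlebody} is a compact oriented smooth four-manifold built from handles of index at most $k$. This note gives a short proof of the following theorem.

\begin{theorem}[S.~Akbulut, R.~Matveyev, {\cite[Theorem 3]{AM}}]\label{AMthm}
Suppose that a closed oriented smooth four-manifold $X$ is split along a hypersurface into two 2-handlebodies $X_1$ and $X_2$. Then $X$ can also be split along a hypersurface into pieces $\tilde X_1$ and $\tilde X_2$ such that $\tilde X_1$ and $-\tilde X_2$ are PC, and $\tilde X_i$ is homotopy equivalent to $X_i$ for $i=1,2$.
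\end{theorem}

The proof in \cite{AM} repairs the framings of the 2-handles one at a time, first on one side and then on the other. It uses Whitehead multiples of knots and discs, their Thurston--Bennequin invariants, a symmetry of certain pairs of discs in $B^4$, and a family of contractible PC manifolds, the positrons, which are described by handle diagrams. Gompf \cite{G2} sharpened the theorem for complex surfaces. Baykur \cite{Ba} and Breen \cite{Br} obtained splittings by other methods, based on open books and on convex hypersurface theory. These methods rely on much deeper contact topology, and their aim is to match the two contact structures rather than to prescribe the homotopy types.

From \cite{AM} we keep the idea of carving discs out of each side and giving them to the other as 2-handles, so that the new 1-handles are cancelled up to homotopy. Symmetry of a link is exploited there as well. That running an attaching circle repeatedly over a 1-handle raises its Thurston--Bennequin invariant is known from \cite{AM} and from the $W$-modifications of Akbulut and Yasui \cite{AY}. Akbulut and Karakurt \cite[\S 4]{AK} observed that a 2-handlebody becomes PC once finitely many discs are removed, and that one auxiliary pair of handles can serve all the 2-handles.

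The simplification comes from the fact that winding a knot around a second knot is the same as winding the second around the first. We find one disc on each side whose exterior is PC, wind the two boundary circles around each other, and exchange the discs. The same winding repairs both new 2-handles at once. A single estimate (Lemma~\ref{wind}) produces the discs and also justifies the exchange. Apart from basic facts on Legendrian knots, the only result we quote is Eliashberg's handle attachment theorem.

\subtitle{2. Winding a link around a knot}

Let $U$ be a framed knot in an oriented 3-manifold $M$, and let $L$ be a framed link in $M\setminus U$. Put $D=\{w\in\mathbb C:|w-\frac12|\le 2\}$. A {\em box} is an orientation-preserving embedding of $D\times[-1,1]$ in $M$, with coordinates $(w,s)$, that meets $U$ in the segment $w=0$ and meets $L$ in the segment $w=1$. In other words, it is a thickened band from $U$ to $L$. We arrange that in the box both framings are given by the constant field $\partial_x$, where $x=\operatorname{Re}w$.

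Let $n\ge1$, and let $a(s)$ be a smooth function equal to $0$ near $s=-1$ and to $2\pi n$ near $s=1$. Define $L'$ and $U'$ by replacing the segments of $L$ and of $U$ with the helices
\[
w=e^{ia(s)}\qquad\text{and}\qquad w=1-e^{ia(s)},
\]
respectively, still framed by $\partial_x$. We say that $L'$ is $L$ {\em wound $n$ times around} $U$. The orientation-preserving change of coordinates $w\mapsto 1-w$ shows that $U'$ is $U$ wound $n$ times around $L$. We use the same notation for winding in several disjoint boxes, each with its own $n$. The operation has two properties.

\medskip
{\bf 1.} {\em There is a diffeomorphism $\varphi$ of $M$, isotopic to the identity, that takes the framed link $(U',L)$ to the framed link $(U,L')$.}

Indeed, in each box translate both strands of $(U',L)$ by $\tau(e^{ia(s)}-1)$ at height $s$, for $0\le\tau\le1$. The strands stay disjoint and inside the box, and $\partial_x$ stays transverse to them. At $\tau=1$ we reach $(U,L')$. Extend this to an ambient isotopy.

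\medskip
{\bf 2.} Orient $U$ and a component $K$ of $L$. Near any arc from $U$ to $K$ there is a ball $B$ that meets $U\cup L$ in a trivial tangle, with one strand in $U$ and one in $K$. Join the strands by two disjoint bands in $B$ that differ by a half twist, and thicken the bands. This gives a {\em pair of boxes}: the two strands are parallel in the first box and antiparallel in the second. Wind $p$ times in the first and $q$ times in the second.

{\em Up to homotopy in $B\setminus U$, fixing endpoints, passing from $K$ to $K'$ inserts the $(p-q)$-th power of a meridian of $U$. The same holds with $U$ and $K$ interchanged.}

Indeed, the group $\pi_1(B\setminus U)\cong\mathbb Z$ is generated by a meridian, and the two boxes contribute $p$ and $-q$. The argument for $B\setminus K$ is identical.

\subtitle{3. Convex discs in handlebodies}

For a framed Legendrian knot, let $t$ be the number of right-handed twists of the contact (Thurston--Bennequin) framing relative to the given framing. We use three standard facts about positive contact structures; see \cite{Ge}.
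\begin{itemize}
\item[(a)] A link can be made Legendrian by a $C^0$-small isotopy. So can a union of arcs that is Legendrian near its endpoints, by an isotopy fixed near the endpoints.
\item[(b)] Adding a small zigzag to a Legendrian knot lowers $t$ by one.
\item[(c)] If a knot is Legendrian for two contact structures, with the same contact framing, then the structures agree near the knot after an isotopy supported near it.
\end{itemize}
We write $Z[L]$ for the result of attaching 2-handles to a four-manifold $Z$ along a framed link $L\subset\partial Z$.

\begin{theorem}[Ya.~Eliashberg, \cite{E}; see also \cite{G1,CE}]\label{El}
Every 1-handlebody is PC. If $Z$ is a PC manifold and $L\subset\partial Z$ is a framed Legendrian link with $t=1$ on each component, then $Z[L]$ is PC. The contact structure on the new boundary is given by Legendrian surgery, so it agrees with the old one outside a small neighborhood of $L$.
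\end{theorem}

An isotopy of the boundary of a four-manifold extends over a collar. Hence, by pulling back the PC structure, we may always replace the contact structure by an isotopic one.

Let $\Delta$ be a properly embedded disc in a compact oriented four-manifold $Z$, and let $\nu\Delta=\Delta\times D^2$ be a thin tubular neighborhood. The {\em exterior} $E$ of $\Delta$ is the closure of $Z\setminus\nu\Delta$. A {\em meridian} is the boundary of a disc in $\partial Z$ that meets $\partial\Delta$ once, transversally. We frame it by that disc and regard it as a knot in $\partial E$.

\begin{definition}
The disc $\Delta$ is {\em convex} if $E$ has a PC structure in which some meridian is Legendrian with $t=0$.
\end{definition}

\begin{lemma}\label{wind}
Let $\Delta\subset Z$ be a convex disc with boundary $U$, and let $L$ be a framed link in $\partial Z\setminus U$. Fix finitely many disjoint boxes, at least one on each component of $L$. If $L'$ is $L$ wound around $U$ sufficiently many times in every box, then $\Delta$ is convex in $Z[L']$.
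\end{lemma}

\begin{proof}
Write $w=re^{i\theta}$ in each box. Take $\nu\Delta$ so thin that it misses $L$ and meets the boxes only where $r<\frac12$. Let $\xi$ be the contact structure on $\partial E$. We compare it with the positive contact form
\[
\alpha=ds+(r-1)\,d\theta .
\]
The field $\partial_r$ lies in $\ker\alpha$, so the meridians $\{r=1,\ s=\text{const}\}$ are Legendrian for $\alpha$, with $t=0$.

By (c) and this model, the Legendrian meridian in the definition of convexity has any number of parallel Legendrian copies with $t=0$. Any system of meridians with disjoint discs is isotopic to such a family: shrink the discs and slide them along $U$. Apply this to the circles $\{r=1,\ s=0\}$ of the boxes, together with one more meridian $m$ whose disc misses $L$ and the boxes. After an isotopy of $\xi$, all these meridians are Legendrian with $t=0$. By (c), we may further assume that in each box $\xi=\ker\alpha$ on a neighborhood of the solid torus
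\[
T=\{|r-1|\le\eps,\ |s|\le\eps\},
\]
for some $0<\eps<\frac12$.

For each $n\ge1$ choose a diffeomorphism $g_n\colon[0,2\pi n]\to[-\eps,\eps]$ with $0<g_n'\le\eps/\pi$ everywhere and $g_n'=\eps/\pi$ near both ends. The arc
\[
\gamma_n:\qquad s=g_n(\theta),\qquad r=1-g_n'(\theta),\qquad 0\le\theta\le 2\pi n,
\]
lies in $T$ and is Legendrian. It is a graph over the $s$-axis, and near its endpoints it does not depend on $n$. Its contact framing $\partial_r$ makes $n$ right-handed turns relative to $\partial_x$.

Extend $\gamma_1$ to a graph over $-1\le s\le1$ that lies in $\{\frac12<r\le1\}$, has total angle $2\pi$, is Legendrian near $\gamma_1$, and equals $w=1$ near $s=\pm1$. The same two end pieces extend every $\gamma_n$. Linear interpolation of $r$ and $\theta$, as functions of $s$, is an isotopy from the extended $\gamma_n$ to the helix of \S2. It passes through graphs, so it respects the framing $\partial_x$.

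Thus $L'$ is isotopic in $\partial E$ to a framed link that consists of one arc $\gamma_n$ in each box and a remainder $R$. This remainder does not depend on the winding numbers, and it meets the tori $T$ only at its endpoints. Using (a), make $R$ Legendrian once and for all, by an isotopy that avoids the tori $T$ and the disc of $m$. The whole link is now Legendrian, and each component $K$ has
\[
t(K)=c_K+\sum n ,
\]
where the sum is over the boxes on $K$ and $c_K$ does not depend on the winding numbers.

When the winding numbers are large, $t(K)\ge1$ for every $K$, and by (b) we can arrange $t(K)=1$. By Theorem~\ref{El}, the manifold $E[L']$ is PC, and the meridian $m$ is still Legendrian with $t=0$. Since $E[L']$ is the exterior of $\Delta$ in $Z[L']$, the lemma follows.
\end{proof}

\begin{lemma}\label{disc}
Every connected 2-handlebody $Z$ contains a convex disc whose boundary lies in a regular neighborhood $G\subset\partial Z$ of a graph and is null-homotopic in $G$.
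\end{lemma}

\begin{proof}
Write $Z=H[L]$, where $H$ is a 1-handlebody. Choose a ball $B_0\subset\partial H$ that meets $L$ in a trivial tangle, with one strand from each component. Take a small disc in $B_0\setminus L$, with boundary $U$, and push its interior into $H$. Call the result $\Delta$.

The disc $\Delta$ is convex in $H$. Indeed, its exterior is $H$ with one more 1-handle $[0,1]\times B^3$, and a meridian $m$ crosses this handle once, along $[0,1]\times\{b\}$ with $b\in\partial B^3$. By Theorem~\ref{El} and (a), the exterior has a PC structure in which $m$ is Legendrian. Rotate $\{u\}\times B^3$ about the axis through $b$ by an angle that runs from $0$ to $2\pi k$ as $u$ runs from $0$ to $1$. This diffeomorphism of the exterior fixes $m$ and adds $k$ twists to its framing. Pulling back the PC structure, for a suitable integer $k$, gives $t(m)=0$.

Now choose a pair of boxes between $U$ and each component of $L$, using disjoint balls inside $B_0$, and wind $n$ times in every box. For large $n$, the disc $\Delta$ is convex in $H[L']$ by Lemma~\ref{wind}. By Property~1 there is a diffeomorphism $H[L']\to H[L]=Z$ that carries $\Delta$ to a convex disc with boundary $U'$. By Property~2 with $p=q$, the knot $U'$ is homotopic to $U$ in $B_0\setminus L$, so it is null-homotopic there. Attach the 2-handles along a neighborhood of $L$ thin enough to miss the null-homotopy. The part $G$ of $B_0$ outside this neighborhood is the exterior of a trivial tangle, and hence a regular neighborhood of a graph.
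\end{proof}

\subtitle{4. The decomposition theorem}

A connected 2-handlebody has nonempty connected boundary, since it is built from a collar of its boundary by adding handles of index at least two. So in Theorem~\ref{AMthm} each component of $X$ consists of one component of $X_1$ and one of $X_2$, and it suffices to prove the following more precise statement.

\begin{theorem}\label{main}
Let $X$, $X_1$, $X_2$ be as in Theorem~\ref{AMthm}, with $X$ connected. Then $\tilde X_1$ and $\tilde X_2$ can be obtained by removing from each $X_i$ a tubular neighborhood of one properly embedded disc and adding it to the other side.
\end{theorem}

\begin{proof}
Put $Z_1=X_1$ and $Z_2=-X_2$. These have the same oriented boundary $Y$. Let $\Delta_i\subset Z_i$ and $G_i\subset Y$ be given by Lemma~\ref{disc}. Two graphs in a 3-manifold are disjoint in general position, so after an ambient isotopy of $Z_2$ we may assume that $G_1\cap G_2=\emptyset$. Then each of the knots $U_i=\partial\Delta_i$ is null-homotopic in the complement of the other. Frame $U_i$ by the normal bundle of $\Delta_i$, and let $E_i\subset Z_i$ be the exterior of $\Delta_i$.

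Choose a pair of boxes between $U_1$ and $U_2$. Wind $n+1$ times in the first box and $n$ times in the second. This gives $U_2'$, wound around $U_1$, and $U_1'$, wound around $U_2$. By Lemma~\ref{wind}, applied in $Z_1$ and in $Z_2$, both manifolds
\[
W_1=E_1[U_2'],\qquad W_2=E_2[U_1']
\]
are PC when $n$ is large.

Since $U_2$ is null-homotopic in $Y\setminus U_1$, Property~2 shows that $U_2'$ is homotopic there to a meridian of $U_1$. So $W_1$ is homotopy equivalent to $E_1$ with a 2-cell attached along a meridian, that is, to the union of $E_1$ and a normal disc of $\Delta_1$. This union is a deformation retract of $Z_1$. Hence $W_1\simeq X_1$, and in the same way $W_2\simeq X_2$.

It remains to fit $W_1$ and $-W_2$ together in $X$. By Property~1, a diffeomorphism $\varphi$ of $Y$, isotopic to the identity, takes $(U_1',U_2)$ to $(U_1,U_2')$ as framed links. Extend it over a collar to a diffeomorphism of $X_2$, also denoted $\varphi$. Exchange the discs $\Delta_1$ and $\varphi(\Delta_2)$, and round the corners:
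\[
\tilde X_1=E_1\cup\varphi(\nu\Delta_2),\qquad
\tilde X_2=\varphi(E_2)\cup\nu\Delta_1 .
\]
These two pieces split $X$. The first is $E_1$ with a 2-handle attached along the framed knot $\varphi(U_2)=U_2'$, so $\tilde X_1\cong W_1$. The second is $\varphi(E_2)$ with a 2-handle attached along the framed knot $U_1=\varphi(U_1')$, so $-\tilde X_2\cong W_2$.
\end{proof}

For completeness we recall from \cite{AM} how the theorem is applied.

\begin{corollary}
Every closed oriented smooth four-manifold $X$ splits into pieces $\tilde X_1$ and $\tilde X_2$ with $\tilde X_1$ and $-\tilde X_2$ both PC. If $X$ is simply connected, $\tilde X_1$ can be taken contractible.
\end{corollary}

\begin{proof}
Take for $X_1$ the 0- and 1-handles of a handle decomposition. The other handles, turned upside down, form a 2-handlebody, so Theorem~\ref{AMthm} applies. If $X$ is simply connected, the attaching circles of the 2-handles normally generate the free group $\pi_1(\partial X_1)=\pi_1(X_1)$. For each element of a free basis, create a cancelling pair of a 2-handle and a 3-handle, and slide the new 2-handle over the old ones until it represents that element. Adding these new 2-handles to $X_1$ makes it contractible, and its complement remains a 2-handlebody.
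\end{proof}

\subtitle{5. Remarks and a question}

{\bf Remark 1.} The exterior of the disc in Lemma~\ref{disc} has the handles of $Z$ and one more 1-handle. So, for connected $X$, each $\tilde X_i$ has a handle decomposition with just one more 1-handle and one more 2-handle than the given decomposition of $X_i$, however many framings needed repair.

{\bf Remark 2.} The two sides share only the orientation of $Y$. Their contact structures affect the constants $c_K$ of Lemma~\ref{wind}, but these are never computed or compared. This is why no handle diagrams are needed, and also why the proof gives no relation between the two contact structures on the new splitting hypersurface.

{\bf Question.} Can the two discs in Theorem~\ref{main} be chosen so that these contact structures coincide, as they do for the splittings of \cite{Ba}?

\end{document}
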